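\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\crn}{cr}

\title{Determining a knot from its planar Reidemeister graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The planar Reidemeister graph $\R(K)$ of a knot $K$ has a vertex for each diagram of $K$ in the plane, and two diagrams are adjacent if they differ by one Reidemeister move.
Barbensi and Celoria proved that the analogous graph of diagrams on the sphere determines $K$ up to mirror image, leaving the planar case open.
We settle this case: the abstract graph $\R(K)$, without labels or edge multiplicities, determines $K$ up to mirror image.

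The same holds for every non-split link.
Our proof adapts a method for recovering a graph from its recolouring graph, and it recovers explicit diagrams from their positions in the Reidemeister graph.
\end{abstract}

\section{Introduction and main results}

\subsection{Knots}

Let $L$ be an unoriented knot or link in $\mathbb{R}^3$.
We draw diagrams of $L$ in the plane and identify two diagrams if they differ by an isotopy of the plane.
There are three \emph{Reidemeister moves}: $\Omega_1$ adds or removes a curl, $\Omega_2$ adds or removes two crossings by pushing one strand across another, and $\Omega_3$ slides a strand past a crossing.
The \emph{planar Reidemeister graph} $\R(L)$ is the simple graph whose vertices are the diagrams of $L$, two of them being adjacent if a single move turns one into the other.

Reidemeister's theorem~\cite{reidemeister} says that $\R(L)$ is connected.
Distances in this graph have received much attention, because bounds on them give algorithms for recognising knots; see for example~\cite{hasslagarias,cowardlackenby,lackenby}.

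Switching all crossings gives an isomorphism between the Reidemeister graphs of a link and of its mirror image.
It is natural to ask whether anything else is lost when we keep only the abstract graph.
Barbensi and Celoria~\cite{bc} studied $\R(K)$ together with the \emph{spherical} Reidemeister graph, defined using diagrams on $S^2$, and answered this question for the latter.

\begin{theorem}[Barbensi and Celoria \cite{bc}]
Two knots have isomorphic spherical Reidemeister graphs if and only if they are equal or mirror images of each other.
\end{theorem}

\noindent
The question for the planar graph was left open in~\cite{bc}, and we are not aware of later progress on it.
Our first result answers it.

\begin{theorem}\label{thm:knots}
Let $K$ and $K'$ be knots.
Then $\R(K)\cong\R(K')$ if and only if $K'$ is $K$ or its mirror image.
\end{theorem}

\noindent
One can also record different moves between the same two diagrams as parallel edges.
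An isomorphism of the resulting multigraphs induces one of the simple graphs, so our results cover that convention as well.

\subsection{Links}

The proof does not need the link to have one component.
It only needs all diagrams to be connected.

\begin{theorem}\label{thm:links}
Let $L$ and $L'$ be non-split links.
Then $\R(L)\cong\R(L')$ if and only if $L'$ is $L$ or its mirror image.
\end{theorem}

\noindent
One of our lemmas fails for split links (see the end of Section~\ref{sec:cr}), and we do not know the answer for them.

\begin{question}
\textup{Does Theorem~\ref{thm:links} hold for split links?}
\end{question}

\subsection{Individual diagrams}

We obtain these theorems by recovering information about single vertices.
Write $\crn(x)$ for the number of crossings of a diagram $x$.
Call $x$ \emph{curl-trivial} if $\Omega_1$ moves alone turn it into a circle without crossings.
Only the unknot has such diagrams.

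\begin{theorem}\label{thm:cr}
Let $L$ and $L'$ be non-split links and let $\varphi:\R(L)\to\R(L')$ be an isomorphism.
If neither $x$ nor $\varphi(x)$ is curl-trivial, then $\crn(\varphi(x))=\crn(x)$.
\end{theorem}

\noindent
The \emph{shadow} of a diagram is the $4$-regular plane graph obtained by forgetting which strand is on top at each crossing.
A diagram is \emph{polyhedral} if its shadow is simple and $3$-connected.
A \emph{symmetry} of a diagram is a permutation of the edges of its shadow induced by an orientation-preserving homeomorphism of the plane that maps the diagram to itself.
The diagram is \emph{asymmetric} if its only symmetry is the identity.

\begin{theorem}\label{thm:diagram}
Let $L$, $L'$ and $\varphi$ be as in Theorem~\ref{thm:cr}, and let $D$ be an asymmetric polyhedral diagram of $L$ such that $\varphi(D)$ is not curl-trivial.
Then $\varphi(D)$ is obtained from $D$ by reflecting the plane, by switching all crossings, by both, or by neither.
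\end{theorem}

\begin{question}
\textup{Is every isomorphism between planar Reidemeister graphs given, on all vertices at once, by one of these four operations?}
\end{question}

\noindent
Our method comes from graph recolouring.
Hogan \textit{et al.}~\cite{hogan} showed that a graph can be recovered from the reconfiguration graph of its $k$-colourings when $k$ is large, and Berthe \textit{et al.}~\cite{berthe} found the optimal range of $k$; see also~\cite{asgarli}.
Similar questions have been studied for Bell colouring graphs~\cite{hearn} and token graphs~\cite{fabila,luohu}.

We use three ideas from~\cite{berthe}.
Triangles pick out the simplest moves.
The ways in which two such moves complete to a square show whether they interact, an observation already made in~\cite{hogan}.
Most importantly, there is no need to recognise a well-behaved vertex in advance.
Every vertex proposes a candidate answer, degeneracies can only make the candidate smaller, and the largest candidate is correct.
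For us the degeneracies are symmetries of diagrams and different moves with the same outcome, and the candidate is an estimate of the crossing number.

For knots, the use of triangles to detect curls, and the expression of vertex degrees in terms of face sizes, go back to the local analysis in~\cite{bc}.
We prove the versions that we need, for links and for the simple graph.

\paragraph*{Organisation of the paper}\mbox{}\\*
Theorem~\ref{thm:cr} is proved in Section~\ref{sec:cr} and Theorem~\ref{thm:diagram} in Section~\ref{sec:diagram}.
In Section~\ref{sec:links} we construct suitable diagrams of every link and deduce Theorems~\ref{thm:knots} and~\ref{thm:links}.

\section{Crossing numbers --- proofs and examples}\label{sec:cr}

Let $L$ be a non-split link, so that all its diagrams are connected.
Let $\T$ be the spanning subgraph of $\R(L)$ formed by the edges that lie in a triangle, and let $t(x)$ be the degree of $x$ in $\T$.
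We will show that, away from the curl-trivial diagrams, $t(x)/16$ never exceeds $\crn(x)$, and that equality is reached after adding enough curls in a suitable way.

We first fix some terminology.
The edges of the shadow are called \emph{arcs}, so a diagram with $n\ge1$ crossings has $2n$ arcs.
An arc is \emph{alternating} if it is on top at exactly one of its ends.
The \emph{sides} of a face are the arcs on its boundary.
A \emph{monogon}, \emph{bigon} or \emph{trigon} is a bounded face with respectively one, two or three sides and the same number of distinct crossings.
We write $\Omega_i^+$ and $\Omega_i^-$ for the moves that add and remove crossings.
An $\Omega_1^-$ move can be made at any monogon.
An $\Omega_2^-$ move can be made at a bigon whose sides are not alternating, and we call such a bigon \emph{removable}.
An $\Omega_3$ move can be made at a trigon with at least one non-alternating side.
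The kind of an edge of $\R(L)$ is determined by the difference between the crossing numbers of its ends.

Colour the faces black and white so that the unbounded face is white and every arc has one face of each colour.
Direct every arc so that its black face is on the left.
Symmetries preserve colours and directions.
Hence a symmetry that fixes an arc fixes all arcs at its ends, and so is the identity.

Following Goeritz~\cite{goeritz}, put $\eta(c)=1$ if turning the upper strand at the crossing $c$ anticlockwise sweeps the black corners, and $\eta(c)=-1$ otherwise.
An arc is alternating exactly when its ends have the same value of $\eta$.
Let $\eta(x)$ be the sum of $\eta$ over the crossings of $x$.
No move changes $\eta$ at a crossing that it does not involve, and an $\Omega_3$ move exchanges the colours around each of its three crossings.
This gives the following.

\begin{observation}\label{obs:eta}
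An $\Omega_2$ move leaves $\eta(x)$ unchanged.
An $\Omega_3$ move reverses $\eta$ at its three crossings and changes $\eta(x)$ by $\pm2$.
\end{observation}

\subsection{Classes and cores}

An $\Omega_1^+$ move draws a small loop inside one of the two faces along an arc.
We say that the new curl \emph{points into} that face, and we give it the colour of that face.
The curl also has a sign as a self-crossing, which does not depend on orientations.
Its colour and sign form its \emph{type}, so there are four types.
Two diagrams are in the same \emph{class} if they are related by a sequence of $\Omega_1$ moves.

\begin{lemma}\label{lem:triangles}
Every triangle of $\R(L)$ has exactly two $\Omega_1$-edges, and every $\Omega_1$-edge lies in a triangle.
Hence the components of $\T$ are the classes.
\end{lemma}

\begin{proof}
By the parity of the crossing number, a triangle has zero or two $\Omega_1$-edges.
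Suppose it has none.
By Observation~\ref{obs:eta} it has an even number of $\Omega_3$-edges, and so an odd number of $\Omega_2$-edges.
Then the changes in crossing number around it add up to $2$ modulo $4$, which is absurd.

Now let $y$ arise from $x$ by adding a curl.
On the loop of this curl, add a second curl of the same colour and the opposite sign.
The two new crossings bound a removable bigon, and removing it gives $x$.
\end{proof}

\noindent
The curl-trivial diagrams, if there are any, form the \emph{trivial class}.
In any other class, distinct monogons have distinct crossings, and they can be removed in either order.
So removing monogons from a diagram $x$ for as long as possible always deletes the same set of crossings.
We call these crossings the \emph{nodes} of $x$, and the resulting diagram $D$ the \emph{core} of $x$.
The core is the unique diagram with the fewest crossings in the class.

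Follow the part of $x$ that corresponds to a directed arc of $D$.
Write an opening bracket on meeting a node for the first time, and a closing bracket on meeting it for the second time, labelling both with its type.
The result is a balanced word, or equivalently an ordered rooted forest whose vertices are labelled with types.
A choice of such a forest for each arc of $D$ is a \emph{decoration} of $D$.
The diagrams in the class of $D$ are exactly the decorations of $D$, where two decorations give the same diagram if and only if they differ by a symmetry of $D$.

The monogons of $x$ correspond to its leaves, and $\Omega_1$ moves insert or delete a leaf.
The places where a leaf can be inserted correspond to the $2\crn(x)$ arcs of $x$.
Every bounded face of $D$ has at least two sides.
So a bigon of $x$ is either a bigon of $D$ with undecorated sides, or the inside of the loop of a node that has exactly one child, of its own colour.
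In the second case the bigon is removable when the two nodes have opposite signs.
If in addition the child is a leaf, we call the two nodes a \emph{cancelling pair}.
There are four kinds of cancelling pair, one for each type of the parent.

\begin{lemma}\label{lem:omega3}
No $\Omega_3$-edge joins two diagrams of the same non-trivial class.
\end{lemma}

\begin{proof}
Let $x$ and $y$ lie in non-trivial classes and differ by an $\Omega_3$ move in a small disc $U$.
Suppose first that none of the three crossings in $U$ is a node of $x$.
Then the move can be made in the core $D$ of $x$, giving a diagram $D^*$, and $y$ arises from $D^*$ by adding curls.
The core of $y$ either has fewer crossings than $D$ or equals $D^*$, and $\eta(D^*)\ne\eta(D)$.
So the classes differ.
The same argument applies with $x$ and $y$ exchanged.

We may therefore assume that both diagrams have a node in $U$.
The three strands cut $\partial U$ into six sectors.
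Number them cyclically so that the sides of the trigon face the even sectors in $x$ and the odd sectors in $y$.
A node meets the face into which it points at two opposite corners, and this face is not the trigon.
Hence two even sectors are joined by a path that runs outside $U$ and avoids the diagram, and so are two odd sectors.
These paths lie in faces of different colours, so they are disjoint.
We may thus assume that they join $6$ to $2$ and $3$ to $5$.
They cut the outside of $U$ into three regions, each containing two of the six ends of the strands.
It follows that the two strands bounding sectors $1$ and $4$ belong to one component of $L$, and that the third strand belongs to another.
Let $u$ be the crossing of the first two strands, and let $c_1,c_2$ be the other crossings in $U$.

A crossing between different components is never a node, so $u$ is a node of both diagrams.
Its descendants in $x$ are the crossings in the region containing sector $1$, and its descendants in $y$ are those in the region containing sector $4$.
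Remove both sets of crossings from both diagrams by $\Omega_1^-$ moves, and then remove $u$.
The resulting diagrams agree outside a disc, in which each consists of a strand and a small circle meeting it at $c_1$ and $c_2$.
All further $\Omega_1^-$ moves take place outside this disc, so the same crossings survive in the two cores.
Since $L$ is non-split, the circle is linked with the strand, and so $\eta(c_1)=\eta(c_2)$.
The $\Omega_3$ move reverses both values.
Hence the values of $\eta$ on the two cores differ by $4$.
\end{proof}

\subsection{Degrees in the triangle graph}

\begin{lemma}\label{lem:Tedges}
In a non-trivial class, the edges of $\T$ are exactly those that insert or delete a leaf or a cancelling pair.
\end{lemma}

\begin{proof}
These edges lie in triangles by the proof of Lemma~\ref{lem:triangles}.
By Lemmas~\ref{lem:triangles} and~\ref{lem:omega3}, it remains to consider an $\Omega_2$-edge $xz$ in a triangle, where $\crn(z)=\crn(x)+2$.
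Then $x$ arises from $z$ by deleting two leaves in succession.
In particular, for each depth and each type, $z$ has at least as many nodes of that depth and type as $x$.

The diagram $x$ also arises from $z$ by removing a bigon.
This is not a bigon of the core, since removing one of those makes the core smaller.
So its crossings are a node $u$ and its only child.
Let $m_i\in\mathbb{N}^4$ count by type the nodes $i$ levels below $u$ in the subtree of $u$.
Removing the bigon deletes levels $0$ and $1$ of this subtree and lifts the other levels by two.
The first paragraph now gives $m_i\ge m_{i+2}$ coordinatewise for all $i\ge0$.
As levels $0$ and $1$ have one node each, the subtree is a path whose types alternate between those of $u$ and its child.
Its last two nodes form a cancelling pair, and deleting them also gives $x$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $x$ be a decoration of a core, with $n$ crossings in total and $\ell$ leaves.
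\begin{enumerate}
\item[(a)] Exactly $8n-\ell$ distinct decorations arise from $x$ by inserting a leaf.
\item[(b)] We have $t(x)\le16n$.
\item[(c)] Suppose that no leaf and no parent of a cancelling pair has a sibling, where the roots on an arc count as siblings. Suppose also that some arc of the core carries at least three more nodes than every other arc. Then $t(x)=16n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A leaf is a factor of length two in a bracket word, and a cancelling pair is a factor of length four.
Suppose that inserting such a factor $\alpha$ at one place gives the same decoration as inserting such a factor $\beta$ at another.
Then the places lie in the same word, and we may assume $\alpha s=s\beta$, where $s$ is the segment between them.
So $\beta$ is a cyclic shift of $\alpha$, which for these factors forces $\beta=\alpha$.
Since $\alpha$ is not a proper power, $s$ is a power of $\alpha$.
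Conversely, the two insertions agree whenever $s$ is a power of $\alpha$.

There are $4\cdot2n$ insertions of a leaf, and by the above each existing leaf reduces the number of distinct outcomes by exactly one.
This proves (a).
At most $\ell$ decorations arise by deleting a leaf, and the same argument gives equality when no two leaves are consecutive siblings.
Thus inserting or deleting a leaf gives at most $8n$ decorations.
The same count applies to cancelling pairs.
Passing from decorations to diagrams can only identify outcomes, so Lemma~\ref{lem:Tedges} gives (b).

Under the hypotheses of (c), we get exactly $16n$ decorations.
In all of them the same arc carries strictly more nodes than any other.
A symmetry of the core relating two of them fixes this arc, and so is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Let $x$ lie in a non-trivial class.
We claim that for all sufficiently large $j$,
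\begin{equation}\label{eq:max}
\crn(x)=\max\Bigl\{\tfrac{1}{16}\,t(y)-2j \Bigm| y\text{ is at distance at most $j$ from $x$ in }\T\Bigr\}.
\end{equation}
Every such $y$ has at most $\crn(x)+2j$ crossings, so by Lemma~\ref{lem:degree}(b) no candidate exceeds $\crn(x)$.

To reach equality, first attach a cancelling pair below every leaf of $x$.
Then choose an arc of the core, put a cancelling pair on it if it carries no nodes, and repeatedly attach a cancelling pair below one of its leaves.
If $j$ is large, then after $j$ steps in total we have a diagram with $\crn(x)+2j$ crossings to which Lemma~\ref{lem:degree}(c) applies.
This proves \eqref{eq:max}.
Its right-hand side depends only on the abstract graph and the vertex $x$, so the theorem follows.
\end{proof}

\noindent
The maximum in \eqref{eq:max} cannot be replaced by the value of $t$ at $x$ itself.
For example, if two consecutive leaves have the same type, then deleting either one gives the same diagram, and $t(x)<16\crn(x)$.

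Lemma~\ref{lem:omega3} is false for split links.
Lay a figure-of-eight curve on top of a strand, crossing it twice, and slide the strand past the self-crossing.
The diagrams before and after this $\Omega_3$ move have a common $\Omega_1^-$-neighbour.

\section{Polyhedral diagrams --- proofs}\label{sec:diagram}

In this section we prove Theorem~\ref{thm:diagram}.
Let $\varphi$ and $D$ be as in that theorem, and put $D'=\varphi(D)$ and $n=\crn(D)$.
Since $D$ has no monogon, it is a core.
We first match the arcs of $D$ with those of $D'$ using squares.
We then add curls and watch how the degree responds, which reveals the faces.
Finally, a count of paths of length two reveals which arcs are alternating.

\subsection{The arcs}

A decoration is \emph{flat} if all its nodes are leaves.
For a flat decoration $x$, let $N_{a,\tau}(x)$ be the number of curls of type $\tau$ on the arc $a$ of the core.

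\begin{lemma}\label{lem:arcs}
The diagram $D'$ is an asymmetric core with $n$ crossings.
The map $\varphi$ restricts to a bijection between the flat decorations of $D$ and of $D'$.
Moreover, there are a bijection $a\mapsto a'$ between their arcs and, for each $a$, a permutation $\tau\mapsto\tau'$ of the types, such that $N_{a',\tau'}(\varphi(x))=N_{a,\tau}(x)$ for all flat $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangles} and Theorem~\ref{thm:cr}, $\varphi$ maps the class of $D$ onto the class of $D'$ and preserves crossing numbers on it.
So $D'$ is a core with $n$ crossings, and $\varphi$ preserves $\Omega_1^+$ moves in these classes.
Since $D$ has $8n$ distinct $\Omega_1^+$-neighbours, so has $D'$, and hence $D'$ is asymmetric.
In both classes, therefore, distinct decorations are distinct diagrams.

Write $(a,\tau)$ for the decoration with a single curl, of type $\tau$, on the arc $a$.
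Two such decorations on different arcs have exactly one common $\Omega_1^+$-neighbour.
Two distinct ones on the same arc have exactly two, as the curls can be placed in either order.
Hence $\varphi$ preserves the partition of these decorations by arcs, and we can define $a'$ and $\tau'$ by $\varphi(a,\tau)=(a',\tau')$.

By Lemma~\ref{lem:degree}(a), $\varphi$ preserves the number of leaves.
It also preserves the number of nodes, and so it preserves flatness.
Say that $y$ is \emph{below} $x$ if it arises from $x$ by zero or more $\Omega_1^-$ moves.
For flat $x$, the number $N_{a,\tau}(x)$ is the largest number of nodes in a decoration below $x$ that has no one-curl decoration other than $(a,\tau)$ below it.
This description is preserved by $\varphi$.
\end{proof}

\subsection{The faces}

An $\Omega_2^+$ move is specified by a \emph{chord} and a choice of which end of the chord goes on top.
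Here a chord is a simple path through a face joining two points on its sides, taken up to isotopy.
Its two ends may lie on the same side.
A bounded face with $k$ sides has $k(k+1)/2$ chords.
The unbounded face has twice as many, since either of the two parts cut off by the chord can be the bounded one.
Let $k_f$ be the number of sides of the face $f$.
Put $\varepsilon_f=2$ if $f$ is unbounded and $\varepsilon_f=1$ otherwise.

A move along a chord in $f$ has three effects on the faces.
It cuts $f$ into two \emph{pieces}, whose numbers of sides add up to $k_f+2$.
It creates a removable bigon.
Finally, for each end of the chord, the face on the other side of that arc gains two sides.
A \emph{corner chord} is one that cuts off a bounded piece with two sides, that is, a single corner of $f$.

\begin{lemma}\label{lem:count}
Let $x$ be an asymmetric diagram in which no bounded face has exactly two sides.
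For each crossing and each pair of opposite corners at it, one move along the first corner chord and one move along the second give the same diagram.
Apart from these $2\crn(x)$ pairs, distinct $\Omega_2^+$ moves give distinct diagrams.
Hence the number of $\Omega_2^+$-neighbours of $x$ is
\[
q(x)=\sum_f\varepsilon_f\,k_f(k_f+1)-2\crn(x).
\]
\end{lemma}

\begin{proof}
Let $z$ be the result of a move and let $B$ be the new bigon.
The pair $(z,B)$ determines the move up to a symmetry of $x$, and so determines it completely.
Thus a second move giving $z$ requires a second removable bigon in $z$.
By the description above, a bigon other than $B$ can only be a piece.
At most one piece is a bigon, since $x$ has no bounded face with two sides.

Suppose that a piece $P$ is a bigon, so the chord cuts off a corner at some crossing $c$.
Then $c$ and the two new crossings form a row of three crossings, with $P$ and $B$ between them.
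For exactly one of the two moves along this chord, $P$ is removable.
In that case the first and last crossings of the row are of the same kind, so removing $P$ again gives $x$.
This exhibits $z$ as the result of a move along the chord at the opposite corner of $c$, which is a different chord.
\end{proof}

\begin{lemma}\label{lem:shadow}
There is a homeomorphism of the plane that maps the shadow of $D$ to the shadow of $D'$ and each arc $a$ to $a'$.
Moreover, the permutations $\tau\mapsto\tau'$ preserve colours.
\end{lemma}

\begin{proof}
Let $x$ be a flat decoration of $D$ with at least one curl on every arc.
Then $\varphi(x)$ is such a decoration of $D'$.
In both diagrams, every bounded face is a monogon or has at least four sides.
So every edge at these vertices is an $\Omega_1$-edge or an $\Omega_2^+$-edge.
As $\varphi$ preserves degrees and $\Omega_1$-edges, $q(\varphi(x))=q(x)$.

Take a Euclidean space with an orthogonal basis $(e_f)$ indexed by the faces of $D$, where $\|e_f\|^2=\varepsilon_f$.
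Suppose that a curl of type $\tau$ on $a$ points into $f$, and let $g$ be the other face along $a$.
This curl adds two sides to $f$ and one side to $g$, so we put $v_{a,\tau}=2e_f+e_g$.
By Lemma~\ref{lem:count}, $q(x)$ is a polynomial in the numbers $N_{a,\tau}(x)$, with quadratic part
\[
\Bigl\|\sum_{a,\tau}N_{a,\tau}(x)\,v_{a,\tau}\Bigr\|^2 .
\]
The same holds for $D'$, with vectors $v'_{a',\tau'}$.
By Lemma~\ref{lem:arcs}, the two polynomials agree whenever all variables are positive integers, so they are equal.
Hence the two families of vectors have the same Gram matrix.
There is therefore a linear isometry $J$ between their spans with $Jv_{a,\tau}=v'_{a',\tau'}$.

The four vectors belonging to $a$ take two values, $v=2e_f+e_g$ and $w=e_f+2e_g$, and
\[
e_f=\tfrac13(2v-w),\qquad e_g=\tfrac13(2w-v).
\]
The same formulas hold at $a'$.
So $J$ maps $e_f$ and $e_g$ to the basis vectors of the two faces along $a'$.
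Thus $J$ gives a bijection between faces which, together with $a\mapsto a'$, is an isomorphism between the dual graphs of the two shadows.
It matches the unbounded faces, as it preserves norms.
Consequently it preserves the colours of faces, and hence those of curls.

The dual of a simple $3$-connected plane graph is simple and $3$-connected.
By Whitney's theorem, an isomorphism between two such graphs embedded in the sphere extends to a homeomorphism of the sphere (see~\cite{whitney,mohar}).
We can choose this homeomorphism to match the two shadows and to fix the point at infinity.
\end{proof}

\subsection{The crossings}

Fix an arc $e$ of $D$.
Let $\X_e$ be the set of decorations of $D$ with no node on $e$ and exactly one black curl, of either sign, on every other arc.
By Lemmas~\ref{lem:arcs} and~\ref{lem:shadow}, $\varphi$ maps $\X_e$ bijectively to the corresponding set $\X_{e'}$ for $D'$, and all diagrams in these two sets have homeomorphic shadows.
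In each of them, every face is a monogon or has at least five sides.
Their arcs are $e$ (or $e'$), the loops of the curls, and two \emph{halves} of each decorated arc.

For such a diagram $x$, let $r(x)$ be the number of $\Omega_2^+$-neighbours of $x$ that admit an $\Omega_3$ move.
Call a side of a face of $x$ \emph{exposed} if neither it nor its two neighbours along that face is a loop.
An arc may be exposed in both of its faces, in which case we count it twice.

\begin{lemma}\label{lem:r}
We have $r(x)=C-A(x)$, where $A(x)$ is the number of alternating exposed sides and $C$ depends only on the homeomorphism type of the shadow of $x$ in the plane.
\end{lemma}

\begin{proof}
A trigon produced by an $\Omega_2^+$ move is either a former monogon or a piece.
We distinguish three kinds of chord.

Suppose first that some loop contains exactly one end of the chord.
Its monogon becomes a trigon, and the side joining the two new crossings is not alternating.
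So both moves along the chord allow an $\Omega_3$ move.

Suppose next that the chord cuts off a bounded piece containing exactly one whole side $s$, and that $s$ is exposed.
There is one such chord for each exposed side, and none of them is a corner chord or of the first kind.
This piece is the only trigon produced, since the face has at least five sides.
If $s$ is not alternating, both moves allow an $\Omega_3$ move.
If $s$ is alternating, then one move makes all three sides of the trigon alternating and the other does not, so exactly one of them allows an $\Omega_3$ move.

No other chord produces a trigon.
Indeed, the only remaining pieces with three sides are those whose middle side is a loop, and these have just two distinct crossings.

Finally, by Lemma~\ref{lem:count}, the number of coinciding pairs of moves along chords of the first kind depends only on the shadow, and there are no coincidences for chords of the second kind.
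\end{proof}

\begin{lemma}\label{lem:rpreserved}
For all $x\in\X_e$ we have $r(\varphi(x))=r(x)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:shadow}, $\varphi$ maps the $\Omega_2^+$-neighbours of $x$ to those of $\varphi(x)$.
By Theorem~\ref{thm:cr}, it suffices to show that no such neighbour $z$, on either side, is curl-trivial or adjacent to a curl-trivial diagram.
The argument is the same for $x$ and $\varphi(x)$, and is only needed for knots.

Two crossings of a knot diagram are \emph{interlaced} if their visits alternate along the knot.
A curl-trivial diagram has no interlaced pair.
A polyhedral diagram has at least six crossings, and each is interlaced with another since the shadow has no loop or cut vertex.
So $x$ has at least three interlaced pairs, and they remain interlaced in $z$.
An $\Omega_1$ or $\Omega_2^+$ move at $z$ keeps them, and an $\Omega_2^-$ move gives $x$.
An $\Omega_3$ move only affects pairs of crossings of its trigon.
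This trigon contains one of the two new crossings, so at most one of our pairs is affected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
We average Lemma~\ref{lem:r} over $\X_e$.
The arc $e$ is exposed in both of its faces.
Every other exposed side is a half.
Changing the sign of a curl changes whether its two halves are alternating, so each half is alternating in exactly half of the diagrams in $\X_e$.
Hence
\[
\frac{1}{|\X_e|}\sum_{x\in\X_e}r(x)=
\begin{cases}
C_0-2&\text{if $e$ is alternating,}\\
C_0&\text{otherwise,}
\end{cases}
\]
where $C_0$ depends only on the common shadow of these diagrams.
The same formula holds for $\X_{e'}$, with the same $C_0$.
By Lemma~\ref{lem:rpreserved}, $e$ is alternating if and only if $e'$ is.

Use Lemma~\ref{lem:shadow} to identify the shadows of $D$ and $D'$.
For every arc, the two diagrams now agree at both of its ends or at neither.
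Since the shadow is connected, they agree at all crossings or at none.
The identifying homeomorphism is isotopic to the identity or to a reflection, which gives the four possibilities in the theorem.
\end{proof}

\section{Knots and links --- proofs}\label{sec:links}

It remains to find diagrams to which Theorem~\ref{thm:diagram} applies.
A \emph{row} on $p$ strands is a braid word $\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_{p-1}^{\pm1}$.
Lamm~\cite{lamm} and Manturov~\cite{manturov} proved that every link is the closure of a product of rows.
We recall the argument, since we need $p\ge3$.
For the standard facts on braids used below, see~\cite{birman}.

\begin{lemma}\label{lem:rows}
Every link is the closure of a product of rows on $p$ strands, for some $p\ge3$.
\end{lemma}

\begin{proof}
Call a product of $p$ rows a \emph{block}.
It is a pure braid in which every two strands cross twice.
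If we place the strands at distinct constant heights and choose the signs accordingly, the block is the trivial braid.
Now let strands $i$ and $j$ be the two highest, and switch one or the other of their two mutual crossings.
This gives the standard pure braid generator $A_{ij}$, in which these strands twist once around each other in front of all the others, or its inverse.
So every pure braid is a product of blocks.

By Alexander's theorem, the link is the closure of a braid.
After conjugations and stabilisations, we may assume that each of its $m$ components uses the same number of strands, and that this number is at least three.
The permutation of the braid then has the same cycle type as that of a product of $m$ rows.
After a further conjugation, the braid is a pure braid followed by $m$ rows.
\end{proof}

\begin{lemma}\label{lem:exist}
Every link has infinitely many asymmetric polyhedral diagrams.
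\end{lemma}

\begin{proof}
Consider the usual diagram of the closure of $h\ge3$ rows on $p\ge3$ strands.
Let $(i,j)$ be the $i$-th crossing of row $j$, where $j\in\mathbb{Z}_h$.
The innermost and outermost faces have the crossings $(1,j)$ and $(p-1,j)$ respectively, for all $j$.
Every other face has crossings
\[
(i,j),\quad(i+1,j),\quad(i,j+1),\quad(i-1,j+1)
\]
for some $i$ and $j$, omit any with first coordinate $0$ or $p$.
Each face is thus bounded by a cycle of length at least three, and two faces share at most one crossing or one arc.
By the standard criterion for plane graphs~\cite{mohar}, the shadow is simple and $3$-connected.
A symmetry of the diagram is determined by how it rotates the unbounded face, so it is a cyclic shift of the rows that preserves their signs.

Let $w$ be a word given by Lemma~\ref{lem:rows}.
Let $b$ be the trivial block in which the heights decrease from the first strand to the last, and let $\bar b$ be $b$ with all signs reversed.
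With a suitable sign convention, row $j$ of $b$ has $p-j$ plus signs followed by $j-1$ minus signs.
In particular, as $p\ge3$, the second row of $b$ does not occur in $\bar b$.

For every $M$, the closure of $b\,w\,\bar b^{M}$ is a diagram of the given link.
For large $M$, the copies of the second row of $b$ all lie in an interval containing fewer than half of the rows.
No non-trivial cyclic shift preserves such a non-empty set of rows, so the diagram is asymmetric.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:knots} and~\ref{thm:links}]
Switching all crossings shows that mirror images have isomorphic Reidemeister graphs.
Conversely, let $L$ and $L'$ be non-split links and let $\varphi:\R(L)\to\R(L')$ be an isomorphism.
The diagrams given by Lemma~\ref{lem:exist} are cores, so they lie in distinct classes.
By Lemma~\ref{lem:triangles}, $\varphi$ maps distinct classes to distinct classes.
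Hence we can choose one of these diagrams, say $D$, such that $\varphi(D)$ is not curl-trivial.
By Theorem~\ref{thm:diagram}, $\varphi(D)$ represents $L$ or its mirror image.
It is also a diagram of $L'$, which completes the proof.
\end{proof}

\end{document}
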